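\documentclass[11pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{observation}{Observation}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\bis}{bis}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\interior}{int}
\newcommand\SetOf[2]{\left\{#1\,\middle|\,#2\right\}}
\renewcommand\epsilon{\varepsilon}

\title{Bisectors of three points and barycentric coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Criado, Joswig and Santos proved that, apart from degenerate cases, the bisector of three points for a polyhedral norm on $\R^d$ is homeomorphic to a non-empty open subset of $\R^{d-2}$.
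  We give a short elementary proof.
  In homogeneous barycentric coordinates the bisector is described by a cycle of three decreasing functions of one variable, and such a cycle has exactly one fixed point.
  The method also extends to arbitrary convex unit balls.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{bisector} of a finite set of sites consists of the points which have the same distance from all of them.
Bisectors are the pieces from which Voronoi diagrams are built.
For three non-collinear sites in Euclidean $d$-space the bisector is an affine subspace of dimension $d-2$.
If the unit ball is replaced by another convex body, it may be empty or disconnected.

In the plane, existence and uniqueness of circumcenters is a classical subject; see \cite[Sect.~7.1]{MSW}.
Convex distance functions in $3$-space were investigated by Icking, Klein, L\^e, Ma and Santos \cite{IKLM,IKLMS,Ma}.
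For smooth and strictly convex norms in any dimension, Bl\"omer and Kohn \cite{BK} showed that the bisector of three non-collinear points is a manifold.
Motivated by tropical geometry, Criado, Joswig and Santos \cite[Theorem~3]{CJS} treated all polyhedral norms, symmetric or not.
They proved that the bisector of three sites in weak general position, with non-empty sectors, is homeomorphic to a non-empty open subset of $\R^{d-2}$.
This is Theorem~\ref{thm:main} below.
Their work on two sites was continued by Jal and Jochemko~\cite{JJ}.

The proof in \cite{CJS}, which builds on \cite{IKLMS}, is the only one we know in this generality.
It starts by determining the topology of bisectors of two points.
It then settles the planar case, using homothetic triangles, the separation of the plane by curves, and a construction with tangent cones.
Finally, it cuts the unit ball into polygons and assembles the resulting circumcenters, which requires that a planar circumcenter moves continuously with the unit ball.

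The purpose of this note is to replace these steps with one computation.
We sort the facets of the unit ball into three classes and use barycentric coordinates with respect to the sites.
After homogenizing, each of the three distance equations expresses one coordinate as a decreasing function of another.
Such a system always has a unique solution, and the bisector corresponds to those solutions whose coordinate sum is positive.
A comparison of signs shows that this sum is positive somewhere.
We need neither bisectors of two points nor a separate planar case, and the only topological fact we use is that convex sets are connected.

Several ingredients are not new.
The three classes of facets appear in \cite[Lemma~1]{CJS}, and the homeomorphism that we arrive at is the map of \cite[Lemma~6]{CJS}, which goes back to \cite{IKLMS}.
That an odd cycle of decreasing functions has a unique fixed point is folklore, familiar from the steady states of negative feedback loops.
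Our contribution is the reduction to such a cycle, together with the sign argument.
No result from the papers cited above is used in our proofs.

The plan is the following.
Section~\ref{sec:sectors} fixes the notation and simplifies the equations of the bisector.
Section~\ref{sec:three} proves the theorem.
Section~\ref{sec:bodies} is a supplement, which proves the extension to convex bodies stated in \cite[Remark~7]{CJS}.

\section{Polyhedral norms and sectors}
\label{sec:sectors}

Let $K\subset\R^d$ be a polytope with $0\in\interior K$; we do not assume $K=-K$.
Each facet of $K$ is defined by an inequality $\lambda(x)\leq 1$ for a unique linear form $\lambda$, and we write $\Lambda$ for the set of these forms.
The distance induced by $K$ is
\[
  \dist(a,x) \ = \ \gamma(x-a) \,, \qquad\text{where}\quad \gamma(v) \ := \ \max_{\lambda\in\Lambda}\lambda(v) \enspace .
\]
Throughout, $S=\{a_1,a_2,a_3\}$ is a set of three distinct sites, with bisector
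\[
  \bis(S) \ := \ \SetOf{x\in\R^d}{\gamma(x-a_1)=\gamma(x-a_2)=\gamma(x-a_3)} \enspace .
\]

We use the terminology of \cite{CJS}.
The sites are in \emph{weak general position} if no difference of two of them is parallel to a facet, that is, if each $\lambda\in\Lambda$ takes three different values on~$S$.
The \emph{sector} $H_S(a_i)$ is the set of points $p\in\partial K$ such that each non-zero exterior normal $\lambda$ of $K$ at $p$ satisfies $\lambda(a_k-a_i)>0$ for both $k\neq i$.

Assume weak general position.
Then $\Lambda$ is the disjoint union of the three classes
\[
  \Lambda_i \ := \ \SetOf{\lambda\in\Lambda}{\lambda(a_k-a_i)>0 \text{ for both } k\neq i} \enspace .
\]
The exterior normal cone at $p\in\partial K$ is spanned by the forms $\lambda\in\Lambda$ with $\lambda(p)=1$.
So $p$ lies in $H_S(a_i)$ if and only if all these forms belong to $\Lambda_i$.
Assume further that no sector is empty.
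Then no class is empty, and with $\gamma_i(v):=\max_{\lambda\in\Lambda_i}\lambda(v)$ we have $\gamma=\max(\gamma_1,\gamma_2,\gamma_3)$ and
\begin{equation}\label{eq:sector}
  H_S(a_i) \ = \ \SetOf{p\in\R^d}{\gamma_i(p)=1 \text{ and } \gamma_k(p)<1 \text{ for both } k\neq i} \enspace .
\end{equation}
On the bisector, each site needs only its own class of facets.

\begin{lemma}\label{lem:classes}
  The bisector $\bis(S)$ equals
  \[
    B \ := \ \SetOf{x\in\R^d}{\gamma_1(x-a_1)=\gamma_2(x-a_2)=\gamma_3(x-a_3)>0} \enspace .
  \]
  For $x\in B$ the common value, denoted $r(x)$, is the distance from the sites to~$x$.
\end{lemma}

\begin{proof}
  Suppose that $\gamma(x-a_k)=r$ for all $k$, or that $\gamma_k(x-a_k)=r$ for all $k$.
  In either case the definition of $\Lambda_k$ gives
  \begin{equation}\label{eq:slack}
    \gamma_k(x-a_i) \ < \ \gamma_k(x-a_k) \ \leq \ r \qquad \text{for } k\neq i \enspace .
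  \end{equation}
  Hence $\gamma(x-a_i)=r$ if and only if $\gamma_i(x-a_i)=r$, and so each of the two suppositions implies the other.
  A common distance from distinct sites is positive.
\end{proof}

\section{Bisectors of three points}
\label{sec:three}

We now prove the following result.

\begin{theorem}[{\cite[Theorem~3]{CJS}}]\label{thm:main}
  Let $K\subset\R^d$ be a polytope with $0\in\interior K$.
  Suppose that the three sites in $S$ are in weak general position and that none of their sectors is empty.
  Then $\bis(S)$ is homeomorphic to a non-empty open subset of~$\R^{d-2}$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:main}}

Each site is the unique minimizer on $S$ of some linear form.
Thus the sites are not collinear, and they span an affine plane $\Pi$.
Translating $S$ changes neither the classes nor the sectors, so we may assume $0\in\Pi$.
Choose a linear complement $Y\cong\R^{d-2}$ of $\Pi$, and let $\pr:\R^d\to Y$ be the projection along~$\Pi$.

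Every point of $\R^d$ can be written uniquely as $y+\sum_k\mu_ka_k$ with $y\in Y$ and $\sum_k\mu_k=1$.
The same holds with $\sum_k\mu_k=0$, because $a_2-a_1$ and $a_3-a_1$ form a basis of~$\Pi$.
For arbitrary $y\in Y$ and $\mu\in\R^3$ we put
\[
  g_i(y,\mu) \ := \ \gamma_i\Bigl(y+\sum_{k\neq i}\mu_k(a_k-a_i)\Bigr) \enspace .
\]
These functions are positively homogeneous, and for $x=y+\sum_k\mu_ka_k$ they satisfy
\begin{equation}\label{eq:meaning}
  g_i(y,\mu) \ = \
  \begin{cases}
    \gamma_i(x-a_i) & \text{if } \sum_k\mu_k=1 \enspace,\\
    \gamma_i(x)     & \text{if } \sum_k\mu_k=0 \enspace.
  \end{cases}
\end{equation}
The proof rests on the next property, which is immediate from the definition of~$\Lambda_i$.

\begin{observation}\label{obs:monotone}
  The function $g_i$ does not depend on $\mu_i$, and it is strictly increasing in each of the other two coordinates of~$\mu$.
\end{observation}

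\begin{lemma}\label{lem:cycle}
  For each $y\in Y$ the system
  \begin{equation}\label{eq:system}
    g_1(y,\mu) \ = \ g_2(y,\mu) \ = \ g_3(y,\mu) \ = \ 1
  \end{equation}
  has exactly one solution $\mu=m(y)$, and the map $m:Y\to\R^3$ is continuous.
\end{lemma}

\begin{proof}
  We read indices modulo three.
  The equation $g_i(y,\mu)=1$ is equivalent to $\mu_{i+2}=\phi_i(y,\mu_{i+1})$, where
  \[
    \phi_i(y,s) \ := \ \min_{\lambda\in\Lambda_i}\frac{1-\lambda(y)-s\,\lambda(a_{i+1}-a_i)}{\lambda(a_{i+2}-a_i)}
  \]
  is continuous, and decreasing in $s$.
  So \eqref{eq:system} says that $\mu_2=\phi_3(y,\mu_1)$, that $\mu_3=\phi_1(y,\mu_2)$, and that $s=\mu_1$ is a zero of
  \[
    h(y,s) \ := \ s-\phi_2\bigl(y,\phi_1(y,\phi_3(y,s))\bigr) \enspace .
  \]
  A composition of three decreasing functions is decreasing, whence $h(y,s')-h(y,s)\geq s'-s$ for $s'\geq s$.
  Therefore $h(y,\cdot)$ has exactly one zero, $m_1(y)$.
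  The same inequality yields $|m_1(y')-m_1(y)|\leq|h(y',m_1(y))|$, which tends to zero as $y'\to y$.
  Thus $m_1$ is continuous, and then so are $m_2$ and~$m_3$.
\end{proof}

Let $t:=m_1+m_2+m_3$, and consider the open set $U:=\SetOf{y\in Y}{t(y)>0}$.

\begin{lemma}\label{lem:homeo}
  The formulas
  \[
    \pi(x) \ := \ \frac{\pr(x)}{r(x)} \qquad\text{and}\qquad \sigma(y) \ := \ \frac{y+\sum_k m_k(y)\,a_k}{t(y)}
  \]
  define mutually inverse homeomorphisms $\pi:B\to U$ and $\sigma:U\to B$.
\end{lemma}

\begin{proof}
  Both maps are continuous.
  Write $x\in B$ as $z+\sum_k\mu_ka_k$ with $z\in Y$ and $\sum_k\mu_k=1$, and let $r=r(x)$ and $y=\pi(x)=z/r$.
  By \eqref{eq:meaning} and homogeneity, $g_i(y,\mu/r)=1$ for all~$i$.
  So $m(y)=\mu/r$, which gives $t(y)=1/r>0$ and $\sigma(y)=x$.
  Conversely, for $y\in U$, \eqref{eq:meaning} and homogeneity give $\gamma_i(\sigma(y)-a_i)=1/t(y)$ for all~$i$.
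  So $\sigma(y)\in B$ and $\pi(\sigma(y))=y$.
\end{proof}

In view of Lemmas~\ref{lem:classes} and~\ref{lem:homeo}, the following completes the proof of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:nonempty}
  The set $U$ is not empty.
\end{lemma}

\begin{proof}
  Suppose that $t\leq0$ everywhere.
  Write $p\in K$ as $y+\sum_k\mu_ka_k$ with $y\in Y$ and $\sum_k\mu_k=0$, and put $\delta(p):=\mu-m(y)$.
  This vector depends continuously on $p$, and its coordinates add up to $-t(y)\geq0$.
  Comparing $g_i(y,\mu)=\gamma_i(p)$ with $g_i(y,m(y))=1$ by Observation~\ref{obs:monotone}, we obtain, for $\{i,j,k\}=\{1,2,3\}$,
  \begin{align}
    \delta_j(p)\geq0 \text{ and } \delta_k(p)\geq0 \quad&\Longrightarrow\quad \gamma_i(p)\geq1 \enspace, \label{eq:plus}\\
    \delta_j(p)<0 \text{ and } \delta_k(p)<0 \quad&\Longrightarrow\quad \gamma_i(p)<1 \enspace. \label{eq:minus}
  \end{align}
  The three closed sets $A_i:=\SetOf{p\in K}{\delta_i(p)\geq0}$ cover $K$, and by \eqref{eq:plus} no two of them meet in $\interior K$.
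  Since $\interior K$ is connected, one of them, say $A_1$, contains $\interior K$ and hence all of~$K$.

  Now pick $p\in H_S(a_1)$.
  We have $\delta_1(p)\geq0$ and, by \eqref{eq:sector}, $\gamma_2(p)<1$ and $\gamma_3(p)<1$.
  So \eqref{eq:plus} forces $\delta_3(p)<0$ and $\delta_2(p)<0$.
  Then \eqref{eq:minus} gives $\gamma_1(p)<1$, contradicting~\eqref{eq:sector}.
\end{proof}

\subsection{The open set, and an example}

The same argument identifies $U$.
This recovers \cite[Lemma~6]{CJS}, which is the starting point for the computation of Betti numbers in \cite[Theorem~4]{CJS}.

\begin{corollary}
  We have $U=\bigcap_{i=1}^3\pr(H_S(a_i))$.
\end{corollary}

\begin{proof}
  For $x\in B$ the point $(x-a_i)/r(x)$ lies in $H_S(a_i)$, by \eqref{eq:sector} and \eqref{eq:slack}, and it projects to $\pi(x)$.
  Conversely, let $y\in Y$ be such that the plane $y+\Pi$ meets all three sectors.
  Then it meets $\interior K$, since $p-\eta(a_2-a_1)\in\interior K$ for $p\in H_S(a_1)$ and small $\eta>0$.
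  Hence the convex set $(y+\Pi)\cap\interior K$ is dense in $(y+\Pi)\cap K$.
  If $t(y)\leq0$, the proof of Lemma~\ref{lem:nonempty}, restricted to this plane, gives a contradiction.
\end{proof}

\begin{example}
  For $d=2$ the space $Y$ is a point, and so is the bisector.
  Take $a_1=(0,0)$, $a_2=(1,0)$ and $a_3=(0,1)$.
  Let $K$ be the triangle with the facet forms $x_1+2x_2$, $-x_1+x_2$ and $\tfrac12x_1-x_2$, which lie in $\Lambda_1$, $\Lambda_2$ and $\Lambda_3$, respectively.
  The system \eqref{eq:system} reads
  \[
    \mu_2+2\mu_3 \ = \ \mu_1+2\mu_3 \ = \ \mu_1+\tfrac32\mu_2 \ = \ 1 \enspace .
  \]
  We get $m=\tfrac1{10}(4,4,3)$ and $t=\tfrac{11}{10}$.
  So the circumcenter is $(\tfrac4{11},\tfrac3{11})$, at distance $\tfrac{10}{11}$ from the sites.
\end{example}

\begin{remark}
  Weak general position was used only to see that the three classes cover $\Lambda$.
  So it suffices to assume that each facet form has a unique \emph{minimizer} on~$S$.
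  The number of sites, on the other hand, is essential.
  For four sites each equation involves three coordinates, and the cyclic structure is lost.
  Indeed, four sites in $\R^3$ with non-empty sectors may have several circumcenters, or none; see \cite[Examples~1 and~2]{CJS}.
\end{remark}

\section{Arbitrary convex bodies}
\label{sec:bodies}

Now let $K$ be any convex body with $0\in\interior K$.
Then $\gamma(v)=\max_{\lambda\in K^\circ}\lambda(v)$, where the polar body $K^\circ$ is the compact set of linear forms which are at most $1$ on~$K$.
For $v\neq0$ let $N(v)\subset K^\circ$ be the set of forms attaining this maximum.
Up to positive scaling, these are the non-zero exterior normals at $v/\gamma(v)$.
Bisectors and sectors are defined as before.
As in \cite[Remark~7]{CJS}, weak general position means that no segment in $\partial K$ is parallel to a difference of two sites.

\begin{theorem}
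  Theorem~\ref{thm:main} holds for every convex body $K$ with $0\in\interior K$.
\end{theorem}

\begin{proof}
  As before, the sites are not collinear, and we keep $\Pi$, $Y$ and $\pr$.
  For small $\epsilon>0$ the sets
  \[
    \Lambda_i^\epsilon \ := \ \SetOf{\lambda\in K^\circ}{\lambda(a_k-a_i)\geq\epsilon \text{ for both } k\neq i}
  \]
  are compact and not empty.
  Using them in place of $\Lambda_i$ defines $\gamma_i^\epsilon$, $B^\epsilon$ and $\pi^\epsilon$.
  The proofs of Lemmas~\ref{lem:cycle} and~\ref{lem:homeo} apply verbatim, so $\pi^\epsilon$ is a homeomorphism from $B^\epsilon$ onto an open subset of~$Y$.

  \textbf{Claim I:} \emph{Let $v$ be a positive multiple of a point of $H_S(a_i)$. For each sufficiently small $\epsilon$ we have $\gamma=\gamma_i^\epsilon$ near~$v$.}

  Since $N(v)$ is compact, for small $\epsilon$ it is disjoint from the closure of $K^\circ\setminus\Lambda_i^\epsilon$.
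  The maximum of the forms in this closure is less than $\gamma$ at $v$, and hence near~$v$.

  \textbf{Claim II:} \emph{The map $\pi(x):=\pr(x)/\dist(a_1,x)$ is a homeomorphism from $\bis(S)$ onto an open subset of~$Y$.}

  Let $x\in\bis(S)$ have distance $r$ from the sites, and put $p_i:=(x-a_i)/r\in\partial K$.
  For $\lambda\in N(p_i)$ and $k\neq i$ we have $\lambda(a_k-a_i)=r(1-\lambda(p_k))\geq0$.
  Equality would place the segment $[p_i,p_k]$ in $\partial K$, which is excluded.
  Thus $p_i\in H_S(a_i)$.
  By Claim~I, for each small $\epsilon$ the sets $\bis(S)$ and $B^\epsilon$ agree near $x$, and so do the maps $\pi$ and $\pi^\epsilon$.
  Hence $\pi$ is continuous and open.
  It is injective because one $\epsilon$ serves for any two given points.

  \textbf{Claim III:} \emph{The bisector $\bis(S)$ is not empty.}

  We first recall why the bisector of two sites $a_i$ and $a_k$ is connected, using its classical description by chords; cf.~\cite{IKLM,Ma}.
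  The chord of $K$ through $w\in\interior K$ in the direction $a_k-a_i$ has endpoints $u$ and $u-\tau(a_k-a_i)$ with $\tau>0$.
  Both $u$ and $\tau$ are continuous in $w$, since the lengths of the two parts into which $w$ cuts the chord are concave functions on the open set $\interior K$.
  The point $a_i+u/\tau$ has distance $1/\tau$ from both sites.
  Conversely, a point $x$ at distance $r$ from both sites arises in this way from $w=(x-\tfrac12(a_i+a_k))/r$, which lies in $\interior K$ by weak general position.
  So the bisector of the pair is a continuous image of $\interior K$.

  Suppose that $\bis(S)=\emptyset$.
  Then, along the bisector of a pair of sites, the third site is either always strictly farther or always strictly closer.
  The three Voronoi regions are non-empty closed sets which cover the connected space $\R^d$.
  So at least two pairs of them meet, and these pairs are of the first kind.
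  The three farthest-site Voronoi regions are closed and cover $\R^d$ as well.
  They are not empty either: for $p\in H_S(a_i)$, $k\neq i$ and small $\eta>0$, Claim~I gives $\gamma(p-\eta(a_k-a_i))<\gamma(p)$, so $a_i$ is the farthest site for the point $a_i+p/\eta$.
  Hence at least two pairs are of the second kind.
  But there are only three pairs.
\end{proof}

\end{document}
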